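\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cPS}{\mathcal{PS}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\card}{card}
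\let\phi=\varphi

\begin{document}

\title[Even and $R$-diagonal elements of all orders]
{Cumulants of all orders: products, even elements and ${\bm R}$-diagonal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the formula for free cumulants with products as entries in every order and every genus. It was previously known in genus zero, up to order three. We then show that the relation $\kappa^{aa^*}=\beta*\zeta$, proved in second order by Arizmendi and Mingo for $R$-diagonal and for even elements, holds in every order and genus with an explicit determining sequence $\beta$ and with no hypothesis on $a$. For $R$-diagonal elements $\beta$ consists of the alternating cumulants, and $R$-diagonality is preserved under multiplication by a free element. For the square of an even element, and the $k$-th power of a $k$-divisible element, we give a closed formula for the fluctuation moments of all orders. We also show that the positivity of the second order formula for even elements is lost in third order.
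\end{abstract}

\maketitle

\section{Introduction}

Since the work of Voiculescu \cite{v}, free probability has been the standard language for the limiting spectra of large independent random matrices. Its combinatorial side rests on free cumulants. Much of their usefulness comes from a formula of Krawczyk and Speicher \cite{ks}, which expands a cumulant whose entries are products into cumulants of the individual factors.

Two classes of elements are especially well suited to this formula. One is the class of $R$-diagonal elements, which model random matrices invariant under left and right multiplication by unitaries. The other is the class of even elements. For $a$ in either class, Nica and Speicher \cite[Lectures 11 and 15]{ns} showed that
\begin{equation}\label{eq:intro}
\kappa^{aa^*}=\beta*\zeta ,
\end{equation}
where $\beta_n=\kappa_{2n}(a,a^*,\dots,a,a^*)$ is the \emph{determining sequence} of $a$. Thus $\beta$ is related to the cumulants of $aa^*$ as cumulants are related to moments.

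The joint fluctuations of $r$ traces are described by the cumulants of order $r$ of Collins, Mingo, \'Sniady and Speicher \cite{cmss}. The corrections in powers of the inverse matrix size are described by the cumulants of higher genus of Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{bcgls}. So far the results above have been carried into this setting one order at a time, and in genus zero.

Mingo, Speicher and Tan \cite{mst} proved the product formula in second order. Arizmendi and Mingo \cite{am} used it to prove \eqref{eq:intro} in second order. They found that for an even element the determining sequence must be corrected by a sum over certain annular permutations, and they expected much of their theory to extend to higher orders. Arizmendi, Mu\~noz George and Sigarreta \cite{ams} proved the product formula in third order, and applied it to third order $R$-diagonal elements and to the square of a semicircular element. To our knowledge this is the highest order reached. For recent work on the related problem of products of \emph{free} variables see \cite{mp,als,bl}.

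In this article we treat all orders and all genera at once.
\begin{enumerate}
\item We prove the formula for cumulants with products as entries (Theorem \ref{thm:products}).
\item We prove $\kappa^{ab}=\beta*\zeta$, with an explicit $\beta$, for \emph{any} two elements $a$ and $b$ (Theorem \ref{thm:main}). The two second order formulas of \cite{am} are special cases.
\item For $R$-diagonal $a$, we show that $\beta$ consists of the alternating cumulants of $a$, and that the product of $a$ with a free element is $R$-diagonal (Theorem \ref{thm:rdiag}).
\item For even $x$ we show, in genus zero, that
\[
\phi_r(x^{2p_1},\dots,x^{2p_r})=2^{r-1}\phi_r\big((aa^*)^{p_1},\dots,(aa^*)^{p_r}\big),
\]
where $a$ is $R$-diagonal with $\beta_{p_1,\dots,p_r}=2^{1-r}\kappa^x_{2p_1,\dots,2p_r}$. We prove this for $k$-th powers as well (Theorem \ref{thm:planar}). Under a stronger hypothesis, which cannot be dropped, we give the version for all genera (Theorem \ref{thm:split}).
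\end{enumerate}

The proofs in \cite{mst,am,ams} analyse the possible types of non-crossing diagrams on two or three circles. We instead factor the zeta function in the convolution algebra of partitioned permutations. The starting point is the classical factorization of Jucys \cite{j}. Viewing cumulants as convolutions on the symmetric group goes back to \cite{c,cc,cmss}, and the idea of keeping the non-planar terms is taken from \cite{bcgls}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes the notation and Section \ref{sec:results} states the results. Section \ref{sec:lemmas} contains the combinatorial lemmas. Theorems \ref{thm:products} and \ref{thm:main} are proved in Section \ref{sec:products}. Section \ref{sec:rdiag} deals with $R$-diagonal elements and Section \ref{sec:even} with even and $k$-divisible elements. In Section \ref{sec:examples} we compute examples, and we end with two counterexamples.

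\section{Higher order cumulants and higher order freeness}\label{sec:prelim}

\subsection{Partitioned permutations}
Let $A$ be a set with $n$ elements, usually $[n]=\{1,\dots,n\}$. Its symmetric group is $S(A)$, and permutations are composed from right to left. For a permutation or partition $\pi$ of $A$, let $\#\pi$ be its number of cycles or blocks, and put $|\pi|=n-\#\pi$. The partition into the cycles of $\pi$ is $0_\pi$, and the partition of $[n]$ with one block is $1_n$. A permutation \emph{separates} a set if none of its cycles contains two points of that set.

A \emph{partitioned permutation} is a pair $\bp=(\cV,\pi)$ with $0_\pi\le\cV$. We write $\cPS(A)$ for the set of these, $\cPS(n)$ when $A=[n]$, and $\ul\pi=(0_\pi,\pi)$. The product and the length are
\[
(\cV,\pi)(\cW,\tau)=(\cV\vee\cW,\pi\tau),\qquad
|(\cV,\pi)|=2|\cV|-|\pi|=n+\#\pi-2\#\cV .
\]
Only the unit $\ul\id$ has length zero. The \emph{defect} of a product is
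\[
d(\bp_1,\dots,\bp_l)=|\bp_1|+\dots+|\bp_l|-|\bp_1\cdots\bp_l| .
\]
It is non-negative by \cite[Lemma 4.7]{cmss}, and it is even, as one sees by comparing signs of permutations. If $A\subseteq B$, we regard $\cPS(A)$ as a subset of $\cPS(B)$ by adding singletons. This does not change lengths.

\subsection{Convolution}
Throughout, $\bK$ is the ring $\bC[[\hbar]]$ or one of its quotients $\bC[\hbar]/(\hbar^m)$, $m\ge1$. The case $\bK=\bC$ will be referred to as $\hbar=0$. Let $\cF(A)$ be the set of functions $\cPS(A)\to\bK$, with the convolution
\[
(f*g)(\bp)=\sum_{\bq\br=\bp}\hbar^{d(\bq,\br)}f(\bq)\,g(\br).
\]
This product is associative. For $\hbar=0$ only factorizations of defect zero survive, and we have the convolution of \cite{cmss}. For $\bK=\bC[[\hbar]]$ it is the extended convolution of \cite{bcgls}, after $f(\bp)$ is multiplied by $\hbar^{|\bp|}$.

Let $\delta_\bp$ be the indicator function of $\bp$, and write $\delta_\pi$ for $\delta_{\ul\pi}$. The unit of $\cF(A)$ is $\delta=\delta_{\id}$. If $A\subseteq B$, then $\cF(A)$ is a subalgebra of $\cF(B)$, and subalgebras coming from disjoint subsets commute. The \emph{zeta function} is
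\[
\zeta_A=\sum_{\pi\in S(A)}\delta_\pi .
\]
Since $(\delta-\zeta_A)^{*l}$ is divisible by $\hbar^{l-2n}$ for $l\ge 2n$, a geometric series gives an inverse $\mu_A$ of $\zeta_A$, the \emph{M\"obius function}. We omit $A$ when it is the whole set.

A family of functions, one for each finite set, is \emph{multiplicative} if its value at $(\cV,\pi)$ is the product of its values at the restrictions to the blocks of $\cV$. A factorization of $(\cV,\pi)$ amounts to a factorization on each block, and the defects add. Hence convolutions and inverses of multiplicative families are multiplicative. If $f$ is also invariant under relabelling, we write $f_{p_1,\dots,p_r}$ for $f(1_n,\gamma)$, where $\gamma$ has cycles of lengths $p_1,\dots,p_r$. We call $r$ the \emph{order}. For $\hbar=0$ it is known that \cite{c,cmss}
\begin{equation}\label{eq:mu}
\mu_{p_1,\dots,p_r}=(-1)^{n-r}\frac{(2n+r-3)!}{(2n)!}\prod_{i=1}^r p_i\binom{2p_i}{p_i}.
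\end{equation}

\subsection{Higher order cumulants}
A \emph{higher order probability space} is a unital complex $*$-algebra $\cA$ with multilinear maps $\phi_r:\cA^r\to\bK$, $r\ge1$. These are symmetric and tracial in each variable, $\phi_1(1)=1$, and $\phi_r(1,\dots)=0$ for $r\ge2$. No positivity is assumed. In the basic example $\phi_r$ is the expansion in $\hbar=1/N$ of $N^{r-2}$ times the classical cumulant of the traces of $r$ random $N\times N$ matrices. The coefficient of $\hbar^{2g}$ is the part of \emph{genus} $g$.

Let $a_1,\dots,a_n\in\cA$. To a cycle $(i,\pi(i),\dots)$ of $\pi$ we attach the product $a_ia_{\pi(i)}\cdots$. To a block of $\cV$ containing $r$ cycles we attach $\phi_r$ of the corresponding $r$ products. The product over the blocks is the \emph{moment} $\phi(\cV,\pi)[a_1,\dots,a_n]$. The \emph{cumulants} are defined by
\[
\phi[a_1,\dots,a_n]=\kappa[a_1,\dots,a_n]*\zeta .
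\]
They are multilinear and multiplicative, and they do not change when points and entries are relabelled together. We write $\phi^x$ and $\kappa^x$ when all entries equal $x$. Two subsets of $\cA$ are \emph{free} if a cumulant with entries from these sets vanishes whenever some block has entries from both. Two elements $a,b$ are \emph{$*$-free} if $\{a,a^*\}$ and $\{b,b^*\}$ are free.

For $\hbar=0$, the moments of order at most $r$ and the cumulants of order at most $r$ determine each other \cite{cmss}. The theorems of Section \ref{sec:results} therefore apply to second or third order spaces: one works in the algebra freely generated by the variables concerned and sets their cumulants of larger order equal to zero.

\subsection{Even and $R$-diagonal elements}
Put $a^{(1)}=a$ and $a^{(-1)}=a^*$.

\begin{definition}
(1) An element $a$ is \emph{$R$-diagonal} if $\kappa(\cV,\pi)[a^{(\epsilon_1)},\dots,a^{(\epsilon_n)}]=0$ unless $\epsilon_{\pi(i)}=-\epsilon_i$ for all $i$.

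(2) An element $x$ is \emph{$k$-divisible} if $\kappa^x_{p_1,\dots,p_r}=0$ unless $k$ divides $p_1+\dots+p_r$. It is \emph{strongly $k$-divisible} if $\kappa^x_{p_1,\dots,p_r}=0$ unless $k$ divides every $p_i$. A self-adjoint $2$-divisible element is \emph{even}.
\end{definition}

Thus $x$ is $k$-divisible exactly when $x$ and $e^{2\pi i/k}x$ have the same moments. In \cite[\S3]{am} evenness is described both by a condition on moments and by a condition on cumulants. These differ, since a semicircular element has $\phi_2(s,s)=1$, but each implies evenness in our sense.

\section{Statement of results}\label{sec:results}

Cut $[n]$ into consecutive non-empty intervals $I_1,\dots,I_m$, and let $L$ be the set of their last points. For $\bp=(\cU,\sigma)\in\cPS(m)$ define $\hat\bp=(\hat\cU,\hat\sigma)\in\cPS(n)$ as follows. The blocks of $\hat\cU$ are the sets $\bigcup_{j\in U}I_j$ with $U\in\cU$. The permutation $\hat\sigma$ sends $i\notin L$ to $i+1$, and sends the last point of $I_j$ to the first point of $I_{\sigma(j)}$.

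\begin{theorem}\label{thm:products}
Let $a_1,\dots,a_n\in\cA$, and let $b_j$ be the product of the $a_i$, $i\in I_j$, in increasing order. For every $\bp\in\cPS(m)$,
\[
\kappa(\bp)[b_1,\dots,b_m]=\sum_{\substack{\bq\,\ul\tau=\hat\bp\\ \tau\text{ separates }L}}\hbar^{d(\bq,\ul\tau)}\,\kappa(\bq)[a_1,\dots,a_n].
\]
\end{theorem}

For $\hbar=0$ and $\cU=1_m$, the sum is over the non-crossing partitioned permutations $(\cV,\pi)$ on the cycles of $\hat\sigma$ such that $\pi^{-1}\hat\sigma$ separates $L$. When $\sigma$ has one, two or three cycles, this is the theorem of \cite{ks}, \cite{mst} or \cite{ams} respectively.

In the next definition and the two theorems after it, the intervals are $\{1,2\},\dots,\{2n-1,2n\}$. We write $O$ and $E$ for the odd and the even points of $[2n]$.

\begin{definition}\label{def:xi}
Let $(\cW,\tau)\in\cPS(2n)$, and let $T$ be the union of the blocks of $\cW$ that are not singletons. If $i$ and $\tau(i)$ have opposite parity for every $i\in T$, put
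\[
\xi(\cW,\tau)=\mu\big(\cW|_{T\cap E},\,\tau^2|_{T\cap E}\big),
\]
which is $1$ when $T$ is empty. Otherwise put $\xi(\cW,\tau)=0$. The \textbf{determining sequence} of a pair $a,b\in\cA$ is
\begin{equation}\label{eq:beta}
\beta^{(a,b)}(\bp)=\sum_{\bq\br=\hat\bp}\hbar^{d(\bq,\br)}\,\kappa(\bq)[a,b,\dots,a,b]\;\xi(\br),\qquad \bp\in\cPS(n).
\end{equation}
We abbreviate $\beta^{(a,a^*)}$ to $\beta^{(a)}$.
\end{definition}

For $\hbar=0$ all the coefficients in \eqref{eq:beta} are given by \eqref{eq:mu}. Our main theorem has no hypothesis on $a$ and $b$.

\begin{theorem}\label{thm:main}
For all $a,b\in\cA$ we have $\kappa^{ab}=\beta^{(a,b)}*\zeta$.
\end{theorem}

This has the form of the moment-cumulant formula. Hence the functional equations of \cite{bcgls} between the generating series of moments and cumulants also hold between those of $\kappa^{ab}$ and $\beta^{(a,b)}$.

The term $\br=\ul\id$ of \eqref{eq:beta} is an alternating cumulant. For an $R$-diagonal element it is the only term.

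\begin{theorem}\label{thm:rdiag}
Let $a$ be $R$-diagonal.
\begin{enumerate}
\item We have $\beta^{(a)}(\bp)=\kappa(\hat\bp)[a,a^*,\dots,a,a^*]$. In particular the moments of $aa^*$ determine all $*$-moments of $a$.
\item If $b$ is $*$-free from $a$, then $ab$ is $R$-diagonal and $\beta^{(ab)}=\beta^{(a)}*\kappa^{bb^*}$.
\end{enumerate}
\end{theorem}

For an even element there are further terms. In second order they are the annular permutations found in \cite{am}; see Section \ref{sec:second}. In higher order they carry signs, and Example \ref{ex:negative} shows that this is unavoidable. There is nevertheless a closed formula without signs for the moments of $x^2$.

Take intervals of length $k$, and put
\[
\hat\kappa^x(\bp)=\kappa^x(\hat\bp),\qquad (D_kf)(\cV,\pi)=k^{\#\pi-\#\cV}f(\cV,\pi).
\]
Thus $\hat\kappa^x_{p_1,\dots,p_r}=\kappa^x_{kp_1,\dots,kp_r}$, and $D_k$ multiplies a term of order $r$ by $k^{r-1}$.

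\begin{theorem}\label{thm:planar}
Let $\hbar=0$ and let $x$ be $k$-divisible. Then
\[
\phi^{x^k}=D_k\big((D_k^{-1}\hat\kappa^x)*\zeta^{*k}\big).
\]
In particular, if $x$ is even, then $\beta^{(x)}=D_2\big((D_2^{-1}\hat\kappa^x)*\zeta^{*2}\big)*\mu^{*2}$.
\end{theorem}

In first order $D_k$ is the identity, and this is a result of \cite{ns} for $k=2$ and of Arizmendi \cite{a} for general $k$.

To state the version for all genera, put
\[
\zeta_A^{(l)}=\sum_{\tau\in S(A)}k^{|\tau|}(1+l\hbar)^{\#\tau}\,\delta_\tau,\qquad
\omega_{j,A}=\zeta_A^{(j)}*\zeta_A^{(j-1)}*\dots*\zeta_A^{(j-k+1)},
\]
where $\#\tau$ counts the cycles of $\tau$ in $A$.

\begin{theorem}\label{thm:split}
Let $x$ be strongly $k$-divisible, and let $\alpha(\cV,\pi)=k^{-\#\pi}\hat\kappa^x(\cV,\pi)$. For every $(\cU,\sigma)\in\cPS(n)$,
\begin{equation}\label{eq:split}
\phi^{x^k}(\cU,\sigma)=\sum_{A_0,\dots,A_{k-1}}\big(\alpha*\omega_{0,A_0}*\dots*\omega_{k-1,A_{k-1}}\big)(\cU,\sigma).
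\end{equation}
The sum is over the ordered decompositions of $[n]$ into $k$ disjoint, possibly empty, $\sigma$-invariant sets.
\end{theorem}

For the GUE and $k=2$, this is the moment form of the splitting of the singular values into two Laguerre ensembles; see Edelman and La Croix \cite{el} and Forrester \cite{f}.

\section{Combinatorial lemmas on partitioned permutations}\label{sec:lemmas}

\begin{lemma}\label{lem:commute}
Let $A\subseteq B$. If $f\in\cF(B)$ is invariant under relabelling by $S(A)$, then $f$ commutes with $\cF(A)$. In particular $\zeta_A$ and $\mu_A$ are central in $\cF(A)$.
\end{lemma}

\begin{proof}
Let $\bp=(\cV,\pi)\in\cPS(A)$ and $\bq=(\cW,\tau)\in\cPS(B)$, and put $\bq'=(\pi\cW,\pi\tau\pi^{-1})$. Since $\pi$ preserves each block of $\cV$, we have $\pi\cW\vee\cV=\pi(\cW\vee\cV)=\cW\vee\cV$. So $\bp\bq=\bq'\bp$. Also $|\bq|=|\bq'|$, and hence $\delta_\bp*\delta_\bq=\delta_{\bq'}*\delta_\bp$. Multiply by $f(\bq)=f(\bq')$ and sum over $\bq$.
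\end{proof}

For $A\subseteq B$, let $\eta_{A,B}$ be the sum of $\delta_\tau$ over the $\tau\in S(B)$ that separate $A$.

\begin{lemma}\label{lem:eta}
We have $\zeta_B=\zeta_A*\eta_{A,B}=\eta_{A,B}*\zeta_A$.
\end{lemma}

\begin{proof}
Let $b\notin B$. Every permutation of $B\cup\{b\}$ is, in a unique way, of the form $\tau$ or $\tau\cdot(c\;b)$ with $\tau\in S(B)$ and $c\in B$. The second form inserts $b$ after $c$ in the cycle of $c$, so $\delta_{\tau\cdot(c\,b)}=\delta_\tau*\delta_{(c\,b)}$. The insertion does not affect whether $A$ is separated. Thus, on passing from $B$ to $B\cup\{b\}$, both $\zeta_B$ and $\eta_{A,B}$ are multiplied on the right by $\delta+\sum_{c\in B}\delta_{(c\,b)}$.

Since $\eta_{A,A}=\delta$, the first equality follows by induction. The second follows from Lemma \ref{lem:commute}.
\end{proof}

The next factorization is the source of Definition \ref{def:xi}.

\begin{proposition}\label{prop:xi}
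In $\cF([2n])$ we have $\zeta=\xi*\zeta_O*\zeta_E$.
\end{proposition}

\begin{proof}
Call an involution $\iota$ of $[2n]$ a \emph{matching} if each of its $2$-cycles has one odd and one even point. Let $E_\iota$ be the set of even points it moves. For $\rho\in S(E)$, the permutation $\iota\rho$ is obtained from $\rho$ by inserting $\iota(e)$ just before $e$, for each $e\in E_\iota$. Multiplying $\bq\in\cPS(E)$ on the left by $\ul\iota$ therefore raises the lengths of both its partition and its permutation by $\card E_\iota=|\iota|$. Hence
\begin{equation}\label{eq:iota}
\delta_\iota*\delta_\bq=\delta_{\ul\iota\bq}\qquad(\bq\in\cPS(E)).
\end{equation}

A permutation separates $O$ exactly when it arises from a permutation of $E$ by inserting at most one odd point in each cycle and fixing the other odd points. Such a permutation is thus, uniquely, $\iota\rho$ with $\iota$ a matching and $\rho\in S(E)$ separating $E_\iota$. By \eqref{eq:iota} and two uses of Lemma \ref{lem:eta},
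\[
\zeta=\eta_{O,[2n]}*\zeta_O=\sum_\iota\delta_\iota*\eta_{E_\iota,E}*\zeta_O
=\Big(\sum_\iota\delta_\iota*\mu_{E_\iota}\Big)*\zeta_E*\zeta_O .
\]

It remains to show that the sum in parentheses is $\xi$. Let $\bq=(\cV,\rho)\in\cPS(E_\iota)$ and $(\cW,\tau)=\ul\iota\bq$. The set $T$ of Definition \ref{def:xi} is the set of points moved by $\iota$, and $\tau$ reverses parity on it. Moreover $\iota=\tau$ on $T\cap O$, $\rho=\tau^2|_{T\cap E}$, and $\cV=\cW|_{T\cap E}$.

Conversely, suppose $\tau$ reverses parity on $T$. Then these three equations define the unique pair $(\iota,\bq)$ with $\ul\iota\bq=(\cW,\tau)$. By \eqref{eq:iota} the coefficient of $(\cW,\tau)$ in the sum is $\mu(\bq)=\xi(\cW,\tau)$.
\end{proof}

We return to arbitrary intervals $I_1,\dots,I_m$, with first points $F$ and last points $L$. For $g\in\cF([m])$, let $g_F$ and $g_L$ be the copies of $g$ in $\cF(F)$ and $\cF(L)$. We use the same subscripts for permutations and partitioned permutations. Define
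\[
P:\cF([n])\to\cF([m]),\qquad (Pf)(\bp)=f(\hat\bp).
\]

\begin{lemma}\label{lem:P}
We have $P(g_F*f*h_L)=g*P(f)*h$.
\end{lemma}

\begin{proof}
Let $\theta$ be the permutation whose cycles are the intervals, each in increasing order. From the definitions,
\[
\hat\bp=\ul\theta\,\bp_L=\bp_F\,\ul\theta,\qquad |\hat\bp|=|\bp|+n-m .
\]
So $\hat\bq\,\br_L=\widehat{\bq\br}$ and $d(\hat\bq,\br_L)=d(\bq,\br)$.

Conversely, suppose $(\cV,\pi)\,\br_L=\hat\bp$, where $\br$ and $\bp$ have permutations $\rho$ and $\sigma$. Then $\pi=\theta\sigma_L\rho_L^{-1}=\widehat{\sigma\rho^{-1}}$. Every cycle of $\pi$, and hence every block of $\cV$, is a union of intervals. So $(\cV,\pi)=\hat\bq$ for a unique $\bq$, and $\bq\br=\bp$. This proves $P(f*h_L)=P(f)*h$. The proof on the left is the same, using $\hat\bp=\bp_F\,\ul\theta$.
\end{proof}

The last two lemmas are standard (compare \cite{cmss,bcgls}), and we include their short proofs.

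\begin{lemma}\label{lem:tree}
Suppose $(\cV,\pi)\,\ul{\tau_1}\cdots\ul{\tau_l}=(1_n,\gamma)$ with defect zero, and let $\cC=0_\pi\vee0_{\tau_1}\vee\dots\vee0_{\tau_l}$. Form a graph whose vertices are the blocks of $\cV$ and the blocks of $\cC$, with an edge for each cycle of $\pi$, joining the two blocks that contain it. This graph is a tree. In particular $\#\cC=1+\#\pi-\#\cV$.
\end{lemma}

\begin{proof}
The graph is connected because $\cV\vee\cC=1_n$. Since $\ul\pi\,\ul{\tau_1}\cdots\ul{\tau_l}=(\cC,\gamma)$, we have
\[
2|\cC|-|\gamma|\le|\pi|+\sum_i|\tau_i|=2(n-1)-|\gamma|-2|\cV|+2|\pi|,
\]
where the equality expresses that the defect is zero. This rearranges to $\#\pi\le\#\cC+\#\cV-1$. A connected graph with fewer edges than vertices is a tree.
\end{proof}

For $\bK=\bC[[\hbar]]$ and $f\in\cF(A)$, define $\bar f$ in the group algebra $\bK[S(A)]$ by
\[
\bar f(\pi)=\sum_{\cV\ge0_\pi}\hbar^{|(\cV,\pi)|}f(\cV,\pi).
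\]

\begin{lemma}\label{lem:bar}
We have $\overline{f*g}=\bar f\,\bar g$, and a multiplicative family $f$ is determined by $\bar f$.
\end{lemma}

\begin{proof}
The first claim is the definition of the defect. For the second, use induction on $\card A$. The terms with more than one block are determined by smaller sets, and $\hbar$ is not a zero divisor.
\end{proof}

\section{Cumulants of products}\label{sec:products}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Write $\kappa=\kappa[a_1,\dots,a_n]$ and $\eta=\eta_{L,[n]}$. By the definition of the moments, $\phi[b_1,\dots,b_m]=P(\phi[a_1,\dots,a_n])$. Lemmas \ref{lem:eta} and \ref{lem:P} give
\[
\phi[b_1,\dots,b_m]=P(\kappa*\zeta_{[n]})=P(\kappa*\eta*\zeta_L)=P(\kappa*\eta)*\zeta_{[m]} .
\]
Since $\zeta_{[m]}$ is invertible,
\begin{equation}\label{eq:products}
\kappa[b_1,\dots,b_m]=P(\kappa*\eta),
\end{equation}
which is the assertion.
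\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $F=O$ and $L=E$. Let $f=\kappa[a,b,\dots,a,b]*\xi$, so that $\beta^{(a,b)}=Pf$. By Lemma \ref{lem:eta} and Proposition \ref{prop:xi}, $\eta_{E,[2n]}=\zeta*\mu_E=\xi*\zeta_O$. So \eqref{eq:products} reads $\kappa^{ab}=P(f*\zeta_O)$.

Both factors of $f$ are invariant under relabelling by $S(O)$. By Lemma \ref{lem:commute}, $f$ commutes with $\zeta_O$. Lemma \ref{lem:P} and the centrality of $\zeta$ now give
\[
\kappa^{ab}=P(\zeta_O*f)=\zeta*Pf=\beta^{(a,b)}*\zeta . \qedhere
\]
\end{proof}

We shall need two known facts about free variables (see \cite{cmss,bcgls}). They follow quickly from Theorem \ref{thm:products}.

\begin{corollary}\label{cor:free}
If two sets are free, then so are the sets of non-empty products of their elements. If $x$ and $y$ are free, then $\kappa^{xy}=\kappa^x*\kappa^y$.
\end{corollary}

\begin{proof}
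Colour each interval by the set from which its entries come. In a non-zero term $\bq=(\cV,\pi)$ of Theorem \ref{thm:products}, each block of $\cV$ has one colour. Then $\tau=\pi^{-1}\hat\sigma$ preserves the colour of every point outside $L$. A cycle of $\tau$ has at most one point in $L$, so it changes colour at most once, and therefore never. Thus each block of $\hat\cU=\cV\vee0_\tau$ has one colour. This is the first claim.

For the second, freeness says that $\kappa[x,y,\dots,x,y]=\kappa^x_O*\kappa^y_E$. The function $\eta=\eta_{E,[2n]}$ commutes with $\kappa^y_E$ by Lemma \ref{lem:commute}. Hence $\kappa^{xy}=P(\kappa^x_O*\eta*\kappa^y_E)=\kappa^x*P(\eta)*\kappa^y$. Finally $P(\eta)=\delta$, since $\hat\sigma$ separates $E$ only when $\sigma=\id$.
\end{proof}

\section{$R$-diagonal elements of higher order}\label{sec:rdiag}

\begin{proof}[Proof of Theorem \ref{thm:rdiag}]
(1) Consider a non-zero term of \eqref{eq:beta}, with $\bq=(\cV,\pi)$ and $\br=(\cW,\tau)$. Since $a$ is $R$-diagonal, $\pi$ reverses parity at every point. So does $\hat\sigma$, and hence $\tau=\pi^{-1}\hat\sigma$ preserves parity. Then $\xi(\br)\ne0$ forces $T=\emptyset$, that is, $\br=\ul\id$. This proves the formula.

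Every $*$-cumulant of $a$ is either zero or a relabelling of some $\kappa(\hat\bp)[a,a^*,\dots,a,a^*]$. These are the values of $\beta^{(a)}=\phi^{aa^*}*\mu*\mu$, which gives the second statement.

(2) With Theorem \ref{thm:products} available, we can use the argument that \cite{am} gives in second order. Expand
\[
\kappa(\cU,\sigma)[(ab)^{(\epsilon_1)},\dots,(ab)^{(\epsilon_n)}]
\]
by that theorem. The entries at positions $2i-1,2i$ are $a,b$ if $\epsilon_i=1$, and $b^*,a^*$ if $\epsilon_i=-1$. Suppose the term $(\cV,\pi)$ is non-zero. By freeness and $R$-diagonality, $\pi$ maps the positions of $a^*$ bijectively onto the positions of $a$.

Let $\epsilon_i=-1$, and write $\pi(2i)=2j-1$, where $\epsilon_j=1$. Since $\hat\sigma(2\sigma^{-1}(j))=2j-1$, the permutation $\tau=\pi^{-1}\hat\sigma$ sends $2\sigma^{-1}(j)$ to $2i$. But $\tau$ separates $E$, so $j=\sigma(i)$. Hence $\sigma$ maps $\{i:\epsilon_i=-1\}$ onto $\{j:\epsilon_j=1\}$. Being a bijection, it also maps the second set onto the first. So $\epsilon_{\sigma(i)}=-\epsilon_i$ for all $i$, and $ab$ is $R$-diagonal.

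By traciality, $abb^*a^*$ has the same moments as $(a^*a)(bb^*)$, and $a^*a$ has the same moments as $aa^*$. Theorem \ref{thm:main} and Corollary \ref{cor:free} give
\[
\beta^{(ab)}*\zeta=\kappa^{aa^*}*\kappa^{bb^*}=\beta^{(a)}*\zeta*\kappa^{bb^*}.
\]
As $\zeta$ is central and invertible, we may cancel it.
\end{proof}

\section{Even elements}\label{sec:even}

\subsection{The first two orders}\label{sec:second}
We first check that \eqref{eq:beta} gives back the determining sequence of \cite{am}, using the terminology of that paper. Let $\hbar=0$, let $x$ be even, and let $\sigma$ have at most two cycles. The term $\br=\ul\id$ is $\kappa^x_{2p}$ or $\kappa^x_{2p,2q}$. In any other non-zero term, $\tau$ changes the parity of some point.

The factorizations of defect zero on one or two circles are listed in \cite[Prop.~5.11]{cmss}. If $\pi$ has no through cycle, it is non-crossing on each circle, and at most one block of $\cV$ joins two of its cycles, one on each circle. Evenness then forces all cycles of $\pi$ to have even length. So $\pi$ reverses parity and $\tau$ preserves it, which we have excluded.

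The remaining terms have $\bq=\ul\pi$ and $\br=\ul\tau$, with $\pi\in S_{NC}(2p,2q)$ even and parity preserving \cite[\S4]{am}. Here $\tau$ changes parity exactly when it changes circle, and a through cycle changes circle exactly twice. So $\xi(\br)\neq0$ exactly when $\tau$ consists of fixed points and through pairs, and then $\xi(\br)=1$. This is the condition that all cycles of $\pi$ be through cycles. Therefore
\[
\beta^{(x)}_p=\kappa^x_{2p},\qquad
\beta^{(x)}_{p,q}=\kappa^x_{2p,2q}+\sum_{\pi\in S_{NC}^{\mathit{all}+}(2p,2q)}\kappa^x(\ul\pi),
\]
as in \cite{am}.

\subsection{Powers of strongly divisible elements}
We use two classical facts about the irreducible characters $\chi^\lambda$ of the symmetric groups. Write $c(s)$ for the content of a box $s$ of $\lambda$, that is, its column minus its row. By \cite{j},
\begin{equation}\label{eq:jucys}
\sum_{\tau}u^{|\tau|}v^{\#\tau}\,\tau\quad\text{acts on the representation $\lambda$ as}\quad\prod_{s\in\lambda}(v+u\,c(s)).
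\end{equation}

A partition $\lambda$ of $kn$ has \emph{empty $k$-core} if there are partitions $\lambda^0,\dots,\lambda^{k-1}$ with
\begin{equation}\label{eq:quotient}
\{\lambda_i-i:i\ge1\}=\bigcup_{j=0}^{k-1}\{k(\lambda^j_i-i)+j:i\ge1\}.
\end{equation}
This is a bijection between such $\lambda$ and $k$-tuples of partitions of total size $n$. Let $\psi_\lambda$ be the character of $S_n$ induced from $\chi^{\lambda^0}\otimes\dots\otimes\chi^{\lambda^{k-1}}$. Explicitly,
\begin{equation}\label{eq:induced}
\psi_\lambda(\sigma)=\sum_{A_0,\dots,A_{k-1}}\prod_j\chi^{\lambda^j}(\sigma|_{A_j}),
\end{equation}
summed over the decompositions of $[n]$ into $\sigma$-invariant sets $A_j$ with $\card A_j$ equal to the size of $\lambda^j$.

The second fact is Littlewood's theorem \cite{l}; see \cite[I.1, Ex.~8 and I.5, Ex.~24]{m}. For $\sigma\in S_n$ it states that
\begin{equation}\label{eq:littlewood}
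\chi^\lambda(\hat\sigma)=
\begin{cases}\varepsilon_\lambda\,\psi_\lambda(\sigma)&\text{if $\lambda$ has empty $k$-core,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where the sign $\varepsilon_\lambda$ depends only on $\lambda$.

Adding a box of content $c$ to $\lambda^j$ moves one element of the set \eqref{eq:quotient} from $kc+j-k$ to $kc+j$. This adds to $\lambda$ one box of each content $kc+l$ with $j-k<l\le j$. Consequently
\begin{equation}\label{eq:contents}
C_\lambda:=\prod_{s\in\lambda}(1+\hbar\,c(s))=\prod_{j=0}^{k-1}\ \prod_{l=j-k+1}^{j}\ \prod_{s\in\lambda^j}\big(1+l\hbar+k\hbar\,c(s)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Since $\phi^{x^k}=P(\kappa^x*\zeta)$, we prove \eqref{eq:split} with $P(\kappa*\zeta)$ on the left. Here $\kappa$ is any multiplicative, relabelling invariant family that vanishes unless all cycle lengths are divisible by $k$. By lifting the values $\kappa_{p_1,\dots,p_r}$, we may assume $\bK=\bC[[\hbar]]$. Put $\phi=\kappa*\zeta$.

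Both sides of \eqref{eq:split} are multiplicative, since the decompositions and the factorizations split along the blocks of $\cU$. By Lemma \ref{lem:bar} it suffices to prove
\begin{equation}\label{eq:splitbar}
\overline{P\phi}(\sigma)=\sum_{A_0,\dots,A_{k-1}}\big(\bar\alpha\,\bar\omega_{0,A_0}\cdots\bar\omega_{k-1,A_{k-1}}\big)(\sigma).
\end{equation}

For class functions on a group $G$, write $\langle f,\chi\rangle=(\card G)^{-1}\sum_g f(g)\chi(g)$. All characters here are real. We have $\bar\phi=\bar\kappa\,\bar\zeta$, so \eqref{eq:jucys} gives
\begin{equation}\label{eq:expand}
\bar\phi(\hat\sigma)=\sum_{\lambda\vdash kn}C_\lambda\,\langle\bar\kappa,\chi^\lambda\rangle\,\chi^\lambda(\hat\sigma).
\end{equation}
Since $|\hat\bp|=|\bp|+(k-1)n$, we also have
\[
\bar\phi(\hat\sigma)=\hbar^{(k-1)n}\,\overline{P\phi}(\sigma),\qquad
\bar\kappa(\hat\pi)=\hbar^{(k-1)n}k^{\#\pi}\,\bar\alpha(\pi).
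\]

The class function $\bar\kappa$ is supported on the conjugacy classes of the permutations $\hat\pi$, $\pi\in S_n$. The centralizer of $\hat\pi$ is $k^{\#\pi}$ times as large as that of $\pi$. So by \eqref{eq:littlewood}, if $\lambda$ has empty $k$-core, then
\[
\langle\bar\kappa,\chi^\lambda\rangle=\hbar^{(k-1)n}\varepsilon_\lambda\langle\bar\alpha,\psi_\lambda\rangle .
\]
The signs cancel in \eqref{eq:expand}, and we obtain
\[
\overline{P\phi}(\sigma)=\sum_{\lambda^0,\dots,\lambda^{k-1}}C_\lambda\,\langle\bar\alpha,\psi_\lambda\rangle\,\psi_\lambda(\sigma).
\]

Insert \eqref{eq:induced} for $\psi_\lambda(\sigma)$, and fix a decomposition $A_0,\dots,A_{k-1}$. Let $Y=\prod_jS(A_j)$ and $\chi=\bigotimes_j\chi^{\lambda^j}$. By Frobenius reciprocity, the contribution of this decomposition is
\[
\sum_\chi C_\lambda\,\langle\bar\alpha|_Y,\chi\rangle\,\chi(\sigma),
\]
where $\chi$ runs over all irreducible characters of $Y$. By \eqref{eq:jucys} and \eqref{eq:contents}, $C_\lambda$ is the scalar by which $\prod_j\bar\omega_{j,A_j}$ acts in the representation $\chi$. So the contribution is $(\bar\alpha|_Y\prod_j\bar\omega_{j,A_j})(\sigma)$. As $\sigma\in Y$, we may replace $\bar\alpha|_Y$ by $\bar\alpha$. This proves \eqref{eq:splitbar}.
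\end{proof}

\subsection{Powers of divisible elements in genus zero}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Both sides are multiplicative, so we evaluate them at $(1_n,\sigma)$. Let $r=\#\sigma$.

We first reduce to the strongly divisible case. The moment $\phi^{x^k}(1_n,\sigma)$ is the sum of $\kappa^x(\cV,\pi)$ over the factorizations $(\cV,\pi)\,\ul\tau=(1_{kn},\hat\sigma)$ of defect zero. Consider the tree of Lemma \ref{lem:tree} for a non-zero term. The blocks of $\cV$ have size divisible by $k$ by hypothesis. So do the blocks of $\cC$, since they are unions of cycles of $\hat\sigma$. The size of a vertex is the sum of the sizes of its edges. Removing leaves one at a time, we see that every cycle of $\pi$ has length divisible by $k$.

We may therefore set $\kappa^x(\cV,\pi)$ equal to zero for all other $\pi$. This changes neither $P(\kappa^x*\zeta)$ nor $\hat\kappa^x$, and now the identity \eqref{eq:split} applies.

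At $\hbar=0$, the right side of \eqref{eq:split} is a sum over the factorizations
\[
(\cV,\pi)\,\ul{\tau_1}\cdots\ul{\tau_k}=(1_n,\sigma)
\]
of defect zero, together with a decomposition invariant under $\sigma$ and all the $\tau_i$. With $\cC$ as in Lemma \ref{lem:tree}, there are $k^{\#\cC}$ such decompositions. So the factorization contributes $k^e\hat\kappa^x(\cV,\pi)$, where $e=-\#\pi+\sum_i|\tau_i|+\#\cC$. Now
\[
\sum_i|\tau_i|=(n+r-2)-(n+\#\pi-2\#\cV),\qquad \#\cC=1+\#\pi-\#\cV .
\]
Hence $e=(r-1)-(\#\pi-\#\cV)$, which is the first formula. The second follows because $\phi^{x^2}=\beta^{(x)}*\zeta^{*2}$ by Theorem \ref{thm:main}.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Haar unitaries}
Call a unitary $u$ a \emph{Haar unitary} if $\phi_1(u^p)=\delta_{p,0}$, $\phi_2(u^p,u^q)=|p|\,\delta_{p,-q}$, and $\phi_r$ vanishes on powers of $u$ for $r\ge3$.

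\begin{proposition}
A Haar unitary $u$ is $R$-diagonal, with $\beta^{(u)}=\mu$. If $a$ is $*$-free from $u$, then $\beta^{(a)}$ is the sequence of alternating cumulants of $ua$. Moreover $a$ is $R$-diagonal if and only if $a$ and $ua$ have the same $*$-moments.
\end{proposition}

\begin{proof}
To prove $R$-diagonality we may take $\bK=\bC[[\hbar]]$. Fix $\epsilon_1,\dots,\epsilon_n$, and let $\phi$ and $\kappa$ have entries $u^{\epsilon_1},\dots,u^{\epsilon_n}$. Let $U$ be Haar distributed in $U(N)$, with $N\ge n$.

By \cite[Thm.~2.1]{de}, the variables $\Tr U^j$, $j\ge1$, and their conjugates have the joint moments of independent complex Gaussians of variance $j$, as long as the total degree in $U$ and $U^*$ is at most $N$. So $\bar\phi(\sigma)$ is a polynomial in $\hbar$, and its value at $\hbar=1/N$ is $N^{-n}$ times the expected product of the traces along the cycles of $\sigma$.

By Schur--Weyl duality,
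\[
\bE\prod_l(U^{\epsilon_l})_{i_lj_l}=\sum_{\pi}K(\pi)\prod_l\delta_{j_l,i_{\pi(l)}},
\qquad K(\pi)=\bE\prod_l(U^{\epsilon_l})_{l,\pi(l)} .
\]
Setting $j_l=i_{\sigma(l)}$ and summing over the indices gives $\bar\phi=K\bar\zeta$ at $\hbar=1/N$. By \eqref{eq:jucys}, $\bar\zeta$ is invertible there. So $K$ is the value at $1/N$ of the rational function $\bar\kappa=\bar\phi\,\bar\zeta^{-1}$.

Multiplying $U$ on the left by a diagonal unitary shows that $K(\pi)=0$ unless $\epsilon_{\pi(l)}=-\epsilon_l$ for all $l$. As this holds for all $N\ge n$, we get $\bar\kappa(\pi)=0$ for every non-alternating $\pi$. By induction on $n$, the terms of $\bar\kappa(\pi)$ with more than one block vanish, and hence so does $\kappa(1_n,\pi)$. Thus $u$ is $R$-diagonal. Since $\phi^{uu^*}=\zeta$, Theorem \ref{thm:main} gives $\beta^{(u)}=\mu$.

By Theorem \ref{thm:rdiag}(2), $ua$ is $R$-diagonal. Also $uaa^*u^*$ has the same moments as $aa^*$, so $\beta^{(ua)}=\beta^{(a)}$. The remaining claims follow from Theorem \ref{thm:rdiag}(1).
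\end{proof}

\subsection{Products of semicircular and circular operators}

\begin{example}[Products of circular operators]
A \emph{circular} element is an $R$-diagonal element with $\beta=\delta$. Let $h=c_1\cdots c_k$ be a product of $*$-free circular elements. Theorems \ref{thm:main} and \ref{thm:rdiag} show that $h$ is $R$-diagonal, with
\[
\beta^{(h)}=\zeta^{*(k-1)},\qquad\kappa^{hh^*}=\zeta^{*k},\qquad\phi^{hh^*}=\zeta^{*(k+1)} .
\]
For $\hbar=0$ and $l\ge2$, Bousquet-M\'elou and Schaeffer \cite{bms} proved that
\[
\zeta^{*l}_{p_1,\dots,p_r}=l\,\frac{((l-1)n-1)!}{((l-1)n-r+2)!}\prod_{i=1}^rp_i\binom{lp_i-1}{p_i},\qquad n=\sum_ip_i .
\]
This gives all $*$-cumulants of a product of Ginibre matrices in genus zero, extending the cases $r=2$ of \cite{am} and $r=3$ of \cite{ams}.
\end{example}

\begin{example}[Real parts]
Let $a$ be $R$-diagonal and $x=a+a^*$. A cycle of even length has two alternating sign patterns, and a cycle of odd length has none. So $x$ is strongly $2$-divisible, and the function $\alpha$ of Theorem \ref{thm:split} is exactly $\beta^{(a)}$. Formula \eqref{eq:split} thus gives the moments of $(a+a^*)^2$, in all orders and genera, from the determining sequence of $a$.
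\end{example}

Let $\varpi$ be the sum of $\delta_\pi$ over all pairings $\pi$. A self-adjoint element $s$ is \emph{semicircular} if $\kappa^s=\varpi$. The case $r=3$, $\hbar=0$ of part (1) below was found in \cite{ams}.

\begin{proposition}\label{prop:semi}
Let $s$ be semicircular and $n=p_1+\dots+p_r$.
\begin{enumerate}
\item The cumulant $\kappa^{s^2}_{p_1,\dots,p_r}$ is zero for $r\ge3$, and is independent of $\hbar$ for $r\le2$.
\item If $n\ge2$, then $\beta^{(s)}_{p_1,\dots,p_r}=(\varpi*\varpi*\mu)_{p_1,\dots,p_r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In Theorem \ref{thm:products} we have $\bq=\ul\pi$ with $\pi$ a pairing of $[2n]$. Since $\tau$ separates $n$ points, $|\tau|\le n$. The defect is therefore $n+|\tau|-(2n+r-2)\le2-r$. It is also even and non-negative, so $r\le 2$ and the defect is zero.

(2) Consider a non-zero term $\ul\pi\,(\cW,\tau)=(1_{2n},\hat\sigma)$ of \eqref{eq:beta}. Suppose $\tau(i)=i$, and put $j=\hat\sigma(i)=\pi(i)$. Then $\tau$ sends $\hat\sigma^{-1}(i)$ to $j$, and these two points have the same parity. By the definition of $\xi$, they coincide, and both $\{i\}$ and $\{j\}$ are blocks of $\cW$. So $\{i,j\}$ is a block of $0_\pi\vee\cW$, which is impossible for $n\ge2$.

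Hence $\tau$ reverses parity everywhere, and $\pi$ preserves it. We may thus replace $\kappa^s$ by $\varpi_O*\varpi_E$ in \eqref{eq:beta}. By Lemmas \ref{lem:commute} and \ref{lem:P}, $P(\varpi_O*\varpi_E*\xi)=\varpi*P(\xi)*\varpi$. Finally $P(\xi)=\mu$ by Definition \ref{def:xi}, and $\mu$ is central.
\end{proof}

\subsection{Counterexamples}
In the first two orders, and for $\hbar=0$, the determining sequence of an even element is a polynomial in its cumulants with non-negative coefficients. No formula of that kind exists in third order.

\begin{example}\label{ex:negative}
Let $\hbar=0$. We claim that for a semicircular element
\[
\beta^{(s)}_{p,q,p+q}=-2pq(p+q).
\]
If two pairings act transitively on $2m$ points, their product has two cycles of length $m$. Each such product arises from $m$ pairs, all with defect zero. So $\varpi*\varpi$ is supported on those $(\cV,\pi)\in\cPS(n)$ in which each block consists of two cycles of equal length. Its value there is the product of these lengths, one for each block, and $|(\cV,\pi)|=n$.

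A third order element $(1_n,\sigma)$ has length $n+1$. In Proposition \ref{prop:semi}(2), the argument of $\mu$ therefore has length one. It is a transposition, on which $\mu=-1$, and there are two cases.
\begin{itemize}
\item The transposition joins the cycles of lengths $p$ and $q$. This can be done in $pq$ ways, each of weight $p+q$.
\item The transposition cuts the long cycle into two pieces, which $\cV$ matches with the two short cycles. Counting the matching, this can be done in $p+q$ ways, each of weight $pq$.
\end{itemize}
Adding the two cases proves the claim.
\end{example}

Finally, the hypothesis of Theorem \ref{thm:split} cannot be weakened to that of Theorem \ref{thm:planar}.

\begin{example}
Let $x$ be even. The moment-cumulant formula gives $\phi_1(x^2)=\kappa^x_2+\hbar^2\kappa^x_{1,1}$. For $k=2$ and $n=1$, the right side of \eqref{eq:split} is
\[
\tfrac12\kappa^x_2\big((1-\hbar)+(1+\hbar)\big)=\kappa^x_2 .
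\]
So \eqref{eq:split} fails in genus one when the constant term of $\kappa^x_{1,1}$ is not zero. For such elements, the cumulants of $x^2$ in higher genus are given by Theorem \ref{thm:main}.
\end{example}

\end{document}
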